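\documentclass[prl,aps,twocolumn,floatfix,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsfonts}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqa}{\begin{eqnarray}}
\newcommand{\eeqa}{\end{eqnarray}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Exact fringe count, dark fringes, and trap independence of diffraction in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wave emitted by a decaying resonance shows diffraction in time (DIT) behind its front. We prove that, for narrow resonances, the pattern is the same for every one-dimensional trap of finite range, and we determine its structure exactly. The number of fringes equals the number of zeros of the derivative of the Faddeeva function in a half-plane. For a particle of mass $m$, velocity $v$ and lifetime $\tau$, the fringes disappear one by one with distance, the last of them at $6.99\,mv^3\tau^2/\hbar$. Each fringe becomes completely dark at exactly one distance, which is $1.62\,mv^3\tau^2/\hbar$ for the first. Decay thus raises the visibility of DIT from Moshinsky's value, $0.276$, to one.
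\end{abstract}
\maketitle

A matter wave that is released suddenly develops density oscillations behind its front. This effect, diffraction in time (DIT), was predicted by Moshinsky \cite{Mos} and has been observed with cold atoms \cite{Dal}. It shapes the output of pulsed sources and the signals of time-of-flight measurements \cite{review}. For a shutter that releases a plane wave, the pattern is that of Fresnel diffraction by an edge. It has infinitely many fringes, and the first has visibility $0.276$ \cite{dCM}.

Torrontegui, Mu\~noz, Ban, and Muga \cite{TMBM} showed that an exponentially decaying point source \cite{torr} also produces DIT, and explained it as the interference of a pole and a saddle contribution. They estimated the range of the effect by asking that one oscillation fit within five lifetimes, optimized the signal numerically, and found similar patterns in calculations for several traps. Delgado and Muga \cite{DM} extended the analysis to evanescent sources, and noted that the visibility is highest where the two contributions have equal moduli. For an actual trap, the emitted wave can be expanded in an infinite series of Moshinsky functions with trap-dependent coefficients \cite{vDN,GCR}. There is also a rigorous theory of exponential decay based on truncated Gamow states \cite{Skib,Lav,DGK}. In particular, Skibsted \cite{Skib} compared the evolving state in norm with a Gamow function cut off at a moving front.

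Three questions remain. How many fringes are there, and where exactly do they cease to exist? How high can their visibility be? Does every trap produce them? The pole--saddle approximation is uncontrolled near the front, where the first two questions are decided. A sharply cut Gamow function has no fringes, so it cannot decide the third.

In this paper we answer these questions. Two monotonicity laws give the exact number of fringes of the front profile (statement I below) and show that each fringe reaches unit visibility exactly once (II). We then prove that the point source approximates every finite-range trap, with an explicit error that is independent of the potential and of time (III). It follows that the count and the dark fringes appear in the signal of a distant detector (IV).

{\it The decaying source and its front.}
We use the units of Ref.~\cite{TMBM}, in which $i\partial_t\psi=-\partial_x^2\psi$ outside the source. The resonance has wavenumber $k_0=1-i\kappa$ with $0<\kappa\le0.1$, frequency $\omega_0=k_0^2$, and lifetime $\tau_0=1/(4\kappa)$. The point source imposes the value $e^{-i\omega_0t}\Theta(t)$ at $x=0$, and emits into $x>0$ the wave \cite{torr}
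\beqa
\psi_P(x,t)&=&\tfrac12e^{ix^2/4t}\,[w(z_+)+w(z_-)],\label{src}\\
z_\pm&=&e^{i\pi/4}\,\frac{x\mp2k_0t}{2\sqrt t},\nonumber
\eeqa
where $w(z)=e^{-z^2}\mathrm{erfc}(-iz)$ is the Faddeeva function. Its standard integral representations \cite{AS} give
\beqa
&&w(z)+w(-z)=2e^{-z^2},\label{refl}\\
&&|w(z)|\le\min\{1,(\sqrt\pi\,\im z)^{-1}\}\quad(\im z\ge0).\label{wb}
\eeqa

The first term of Eq.~(\ref{src}) is the Moshinsky function $M(x,t)$, the free evolution of $e^{ik_0x}\Theta(-x)$. By Eq.~(\ref{wb}) the second term is at most $\sqrt{2t/\pi}/[x+2(1-\kappa)t]$ in modulus. Therefore
\beq
\|\psi_P-M\|_+\le[\pi(1-\kappa)]^{-1/2}<0.6,
\label{second}
\eeq
where $\|\cdot\|_+$ is the $L^2$ norm on $x>0$. For comparison, the norm of $M$ on the whole line is $(2\kappa)^{-1/2}$.

Introduce the variables
\beq
a=2\kappa\sqrt t,\qquad s=\frac{2t-x}{2\sqrt t},\qquad p=a+2is.
\label{var}
\eeq
Then $M=e^{ix^2/4t}G(p)/\sqrt{i\pi}$, with
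\beq
G(p)=\frac{\sqrt{i\pi}}{2}\,w\!\left(\frac{e^{3\pi i/4}p}{2}\right)=\int_0^\infty\! e^{iy^2-py}\,dy.
\label{G}
\eeq
The function $G$ is entire, and the integral holds for $a>0$. The density $|M|^2$ is the profile
\beq
\rho_a(s)=|G(a+2is)|^2/\pi .
\eeq
At a fixed time, $a$ is constant and $s$ measures the distance behind the classical front. The limit $\rho_0$ is the Fresnel edge pattern. We shall prove at the end that, for small $\kappa$, $\rho_a$ is also the time signal at a detector placed at
\beq
X=a^2/(2\kappa^2)=8a^2\tau_0^2 .
\label{X}
\eeq

{\it Two monotonicity laws.}
Fix $a>0$, denote partial derivatives by subscripts, and put $E=G_s=2iG'(p)$. Integrating $\partial_ye^{iy^2-py}$ over $y>0$ gives
\beq
E=1-pG,\qquad E_s=-2iG-pE.
\label{ode}
\eeq
Define
\beq
\Lambda=\partial_s|G|^2+s|E|^2,\qquad \Pi=s|G|^2+\im G.
\eeq
These quantities obey
\beqa
\partial_s(e^{as}\Lambda)&=&(3-as)\,e^{as}|E|^2,\label{L}\\
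\partial_s(e^{as}\Pi)&=&(1-as)\,e^{as}|G|^2.\label{P}
\eeqa
To check Eq.~(\ref{L}), let $A=\partial_s|G|^2=2\re(G^*E)$, $B=|E|^2$, and $C=\im(G^*E)$. Equation (\ref{ode}) gives
\[
A_s=2B-aA+4sC,\qquad B_s=-2aB-4C,
\]
and $C$ cancels in $\Lambda_s=A_s+B+sB_s$. Equation (\ref{P}) follows in the same way from
\[
A=2\re G-2a|G|^2,\quad \partial_s\im G=-a\,\im G-2s\,\re G .
\]
Geometrically, Eq.~(\ref{P}) is the Tait--Kneser nesting of osculating circles \cite{TK} for the curve $e^{as+is^2}G$, a generalized Cornu spiral. Equation (\ref{L}) was suggested by the same idea.

By Eq.~(\ref{G}), $G$ and $E$ are bounded in $s$, so $e^{as}\Lambda$ and $e^{as}\Pi$ vanish as $s\to-\infty$. They increase strictly up to $s=3/a$ and $s=1/a$, respectively, and decrease strictly afterwards. Hence each of $\Lambda$ and $\Pi$ has at most one zero, and is positive before it and negative after it. Two consequences will be needed.

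(i) For $s\le0$ we have $\partial_s|G|^2=\Lambda-s|E|^2>0$. All critical points of $\rho_a$ therefore lie at $s>0$.

(ii) If $E=0$ at some $s$, then $\Lambda=0$ there. So $as>3$, and $E$ has no other zero with the same $a$. At all larger $s$ we have $\partial_s|G|^2\le\Lambda<0$.

{\it Number of fringes and range of DIT.}
We count as a fringe each local minimum of $\rho_a$, and number the minima and the maxima in order of increasing $s$.

{\bf I.} {\it The zeros of $G'$ in $\re p>0$ have distinct real parts $b_1>b_2>\dots$, which tend to zero. For every $a>0$ the profile $\rho_a$ has exactly
\beq
N(a)=\#\{n:\ b_n>a\}
\label{N}
\eeq
minima and $N(a)+1$ maxima. As $a$ increases through $b_n$, the $n$th minimum and the following maximum merge and disappear. In particular, DIT is present if and only if $a<b_1$.}

To prove this we first locate the degenerate critical points. A zero of $G$ is a nondegenerate minimum, since there $E=1$ and $\partial_s^2|G|^2=2$. Away from these zeros write $Y=1/G=P+iQ$. Equation (\ref{ode}) gives $Y_s=-Y(Y-p)$, and analyticity gives $Y_a=Y_s/2i$. The logarithmic derivatives of $|G|$ are
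\beq
f\equiv\partial_s\ln|G|=P-a,\quad h\equiv\partial_a\ln|G|=\frac Q2-s.
\label{fh}
\eeq
At a critical point $f=0$, so $Y-p=2ih$ and
\beq
f_s=2Qh,\qquad f_a=-1-ah.
\label{crit}
\eeq
Here $Q$ cannot vanish. That would mean $G=1/a$, whereas Eq.~(\ref{G}) gives $|G|<1/a$. A critical point is thus degenerate exactly when $h=0$, that is, when $Y=p$, or equivalently $G'=0$.

Let $b+2i\bar s$ be a zero of $G'$. There $Y_s=0$ and $Y_{ss}=2iY$, so $f_a=-1$ and $f_{ss}=-4\bar s$. By the implicit function theorem, the nearby critical points form the curve
\beq
a=b-2\bar s\,(s-\bar s)^2+O(|s-\bar s|^3).
\label{fold}
\eeq
Since $\bar s>0$ by (ii), there are two of them for $a<b$ and none for $a>b$. Between the two $f>0$, so they are a minimum followed by a maximum. At $a=b$ the point $\bar s$ is not an extremum. Again by (ii), the pair lies to the right of all other critical points.

Next we control large $|p|$. Fix $\epsilon>0$. Five integrations by parts in Eq.~(\ref{G}) give, uniformly for $a\ge\epsilon$,
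\beq
G=\frac1p+\frac{2i}{p^3}+O(|p|^{-5}),\quad Y-p=-\frac{2i}p+O(|p|^{-3}).
\label{asy}
\eeq
Cauchy's estimates allow one differentiation, so
\[
f=-\frac{4s}{|p|^2}+O(|p|^{-3}),\qquad f_s=-\re\frac4{p^2}+O(|p|^{-3}).
\]
Critical points with large $|p|$ therefore have $|s|<1$, and for $a\ge\epsilon$ all critical points lie in a bounded interval of $s$. For large $a$ we have $f_s<0$ on $|s|\le1$, so there is exactly one critical point, the main maximum. Also $E\simeq-2i/p^2$ for large $|p|$, so $G'$ has finitely many zeros with $a\ge\epsilon$. Their real parts are distinct by (ii).

Now lower $a$ from a large value. The nondegenerate critical points move smoothly, keep their order, and cannot leave or enter through infinity. Their number changes only at the values $b_n$, where Eq.~(\ref{fold}) adds one pair on the right. This proves Eq.~(\ref{N}). There are infinitely many $b_n$ because $\rho_0$ has infinitely many strict minima, each of which persists for small $a$. The proof of I is complete.

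Table \ref{tab} lists the first values of $b_n$. They come from the zeros of $w'$, which were tabulated by Fettis, Caslin, and Cramer \cite{F2}. With Eq.~(\ref{X}), the range of DIT is
\beq
X<8b_1^2\tau_0^2=27.96\,\tau_0^2.
\label{range}
\eeq
This replaces the estimate $X\lesssim30\,\tau_0^2$ of Ref.~\cite{TMBM}, whose constant depends on the choice of five lifetimes, by a sharp threshold.

For small $a$ the count follows from the large zeros. By Eq.~(\ref{refl}) and the asymptotic series of $w$, they satisfy
\[
\tfrac i2\sqrt{i\pi}\,p^3e^{ip^2/4}=1+O(|p|^{-2}).
\]
The phase gives $s^2=2\pi n+O(1)$ for the $n$th zero, and the modulus gives $b_ns=\ln(4\sqrt\pi s^3)+o(1)$; see also Ref.~\cite{F2}. Hence
\beq
N(a)\sim\frac{9}{2\pi}\,\frac{\ln^2(1/a)}{a^2}\qquad(a\to0).
\eeq

\begin{table}[t]
\caption{\label{tab}
Zeros $z=-\alpha-i\beta$ of $w$ \cite{F1} and of $w'$ \cite{F2}. By Eq.~(\ref{G}) they correspond to $a=\sqrt2(\alpha-\beta)$ and $s=(\alpha+\beta)/\sqrt2$; the mirror zeros $\alpha-i\beta$ have $a<0$. The last column is the distance in Eq.~(\ref{X}). The proofs do not use these numerical values.}
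\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $n$ & $\alpha$ & $\beta$ & $a$ & $X/\tau_0^2$\\ \hline
Fringe $n$ is dark & 1 & 1.9915 & 1.3548 & 0.9004 & 6.485\\
($w=0$, $a=a_n$) & 2 & 2.6911 & 2.1770 & 0.7271 & 4.229\\
 & 3 & 3.2353 & 2.7844 & 0.6377 & 3.254\\ \hline
Fringe $n$ disappears & 1 & 2.5471 & 1.2252 & 1.8695 & 27.96\\
($w'=0$, $a=b_n$) & 2 & 3.1619 & 2.0256 & 1.6070 & 20.66\\
 & 3 & 3.6560 & 2.6289 & 1.4525 & 16.88\\
\end{tabular}
\end{ruledtabular}
\end{table}

{\it Visibility and dark fringes.}
For $0<a<b_n$ let $\rho_n^+$ and $\rho_n^-$ be the values of $\rho_a$ at its $n$th maximum and at the minimum that follows it. As in Ref.~\cite{dCM}, the visibility is
\beq
V_n(a)=\frac{\rho_n^+-\rho_n^-}{\rho_n^++\rho_n^-}.
\eeq

{\bf II.} {\it The zeros of $G$ in $\re p>0$ have distinct real parts $a_1>a_2>\dots$, and $0<a_n<b_n$. The visibility $V_n$ increases strictly for $0<a<a_n$, equals one at $a_n$, and decreases strictly for $a_n<a<b_n$.}

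Along a branch of extrema $f=0$, so $d\ln|G|/da=h$. Since $s>0$, Eqs.~(\ref{fh}) and (\ref{crit}) restrict the values of $h$. At a maximum $Qh<0$, which forces $-s<h<0$. At a minimum with $G\ne0$ we have $Qh>0$, and there are two types:
\beqa
\mbox{type 1:}&&\quad Q<0,\quad h<-s,\nonumber\\
\mbox{type 2:}&&\quad Q>2s,\quad h>0.\nonumber
\eeqa
Label the values at the $n$th maximum and minimum by $+$ and $-$. Then
\[
\frac{d}{da}\ln\frac{\rho_n^-}{\rho_n^+}=2(h^--h^+).
\]
For type 2 this is positive. For type 1 it is negative, because $h^-<-s^-<-s^+<h^+$. So $V_n$ increases while the minimum is of type 1 and decreases while it is of type 2.

The type can change only where the minimum passes through a zero of $G$. Such a zero is simple by Eq.~(\ref{ode}). If it occurs at $a=\bar a$, then $|G|$ vanishes linearly along the branch and $h\simeq1/(a-\bar a)$. The minimum is therefore of type 1 just below $\bar a$ and of type 2 just above. Every change has this direction, so each branch contains at most one zero.

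To see that it contains one, note that $Q$ is close to $2s>0$ just below $b_n$, so the minimum starts as type 2. Suppose it kept this type down to $a=0$. Then $h>0$, and Eq.~(\ref{crit}) gives
\[
\frac{ds}{da}=\frac{1+ah}{2Qh}>0 .
\]
Both $|G|$ and $s$ would decrease as $a$ is lowered, and $s$ would tend to a limit $s_0\ge0$. At the start of the branch $G=1/p$, and $|p|^2\ge4as>12$ by (ii). We would obtain $|G(2is_0)|<1/\sqrt{12}$. However, Eqs.~(\ref{refl}) and (\ref{wb}) give
\[
|G(2is_0)|\ge\sqrt\pi-|G(-2is_0)|\ge\sqrt\pi/2,
\]
a contradiction. The $n$th minimum thus vanishes at exactly one value $a_n\in(0,b_n)$. Every zero of $G$ with $a>0$ arises in this way, since it is a minimum of $\rho_a$.

It remains to order the $a_n$. At $a=a_n$ the function $\Pi$ vanishes at the $n$th minimum, so it is positive at all earlier minima. There $G\neq0$ and $\Pi=|G|^2(s-Q)$, which excludes type 2. The earlier minima are of type 1, which means that $a_n<a_j$ for all $j<n$. This proves II.

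As $a\to0$ the first extrema tend to those of the Fresnel pattern, $1.370$ and $0.778$, which give $V_1=0.276$ \cite{dCM}. Decay therefore improves the visibility steadily, until the density vanishes at the first minimum for
\beq
X=8a_1^2\tau_0^2=6.485\,\tau_0^2 .
\label{dark}
\eeq
In the language of Refs.~\cite{TMBM,DM}, the pole term has then decayed just enough to cancel the saddle term. The optimum reported in Ref.~\cite{TMBM}, $\kappa=0.03$ and $X=60$, has $a\approx0.33$. It maximizes an absolute difference of densities, which is a different criterion.

{\it Independence of the trap.}
Let $H=-\partial_x^2+V$ on $x>-L$, with a hard wall at $-L$. The real potential $V$ vanishes for $x>0$. Otherwise it is any integrable function plus finitely many delta functions, and bound states are allowed. This setting includes $s$ waves in central potentials of finite range.

Let $u$ be a Gamow state, that is, a solution of $Hu=\omega_0u$ with $u(-L)=0$ and $u=e^{ik_0x}$ for $x\ge0$. Following Refs.~\cite{Skib,Lav}, we take as initial state its truncation $u_{\rm in}=u\,\Theta(-x)$. The flux identity $\im(u^*u')|_{0^+}=-\im\omega_0\,\|u_{\rm in}\|^2$ gives $\|u_{\rm in}\|^2=1/(2\kappa)$. Define the point-source approximation by
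\[
\Psi(x,t)=\begin{cases}e^{-i\omega_0t}u(x),&x<0,\\ \psi_P(x,t),&x>0.\end{cases}
\]

{\bf III.} {\it For every such trap with $\kappa\le0.1$, and for all $t>0$, the exact state $\psi(t)=e^{-iHt}u_{\rm in}$ satisfies
\beq
\|\psi(t)-\Psi(t)\|\le4.3,\qquad\|\psi(t)-M(t)\|_+\le5 .
\label{III}
\eeq
For a normalized state the errors are thus at most $5\sqrt{2\kappa}$, whatever the shape, height or width of the trap.}

The proof rests on an exact formula for the error. For $\im\omega\ne0$ let $g_\omega=(H-\omega)^{-1}\delta$ be the Green function with its source at $x=0$. We claim that
\beq
\psi-\Psi=\frac{2e^{-3\pi i/4}}{\pi}\!\int_0^\infty\!\frac{q^2\,dq}{\omega_0+iq^2}\,\big(e^{-q^2t}-e^{-iHt}\big)g_{-iq^2}.
\label{exact}
\eeq

First we bound $g=g_{-iq^2}$. Multiplying its equation by $g^*$, integrating, and taking the imaginary part gives $q^2\|g\|^2\le|g(0)|$. For $x>0$ we have $|g(x)|=|g(0)|e^{-qx/\sqrt2}$, so $|g(0)|^2\le\sqrt2\,q\,\|g\|^2$. Together these imply
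\beq
\|g_{-iq^2}\|\le2^{1/4}q^{-3/2}.
\label{gb}
\eeq
This bound contains no information about $V$. It also shows that the integral in Eq.~(\ref{exact}) converges in norm, uniformly in $t$.

Next we compare Laplace transforms, $\hat\psi=\int_0^\infty e^{i\omega t}\psi\,dt$, where $\omega=k^2$ and $k$ lies in the open first quadrant. We have $\hat\psi=-i(H-\omega)^{-1}u_{\rm in}$ and $\hat\Psi=i\chi/(\omega-\omega_0)$, where $\chi=u$ for $x<0$ and $\chi=e^{ikx}$ for $x>0$. The function $\chi$ is continuous, and its slope at $0^+$ exceeds that of $u$ by $i(k-k_0)$. Hence
\[
(H-\omega)\chi=(\omega_0-\omega)u_{\rm in}-i(k-k_0)\,\delta .
\]
Applying $(H-\omega)^{-1}$ gives
\beq
\hat\psi-\hat\Psi=-\frac{g_\omega}{k+k_0}.
\label{lap}
\eeq

On the other side, put $\lambda=-iq^2$. The resolvent identity reads $(H-\omega)^{-1}g_\lambda=(g_\omega-g_\lambda)/(\omega-\lambda)$. It shows that the transform of $(e^{-i\lambda t}-e^{-iHt})g_\lambda$ is $ig_\omega/(\omega+iq^2)$. Since $e^{-i\pi/4}k$ and $e^{-i\pi/4}k_0$ have positive real parts, an elementary integration gives
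\[
\int_0^\infty\!\frac{q^2\,dq}{(\omega_0+iq^2)(\omega+iq^2)}=-\frac{\pi e^{i\pi/4}}{2(k+k_0)}.
\]
The right side of Eq.~(\ref{exact}) therefore also has the transform (\ref{lap}). Both sides are bounded and continuous in norm for $t>0$, so they are equal.

Finally,
\[
|\omega_0+iq^2|^2=(1+\kappa^2)^2+q^4-4\kappa q^2\ge(1-2\kappa)(1+q^4).
\]
Equations (\ref{exact}) and (\ref{gb}) then give
\beqa
\|\psi-\Psi\|&\le&\frac{2^{9/4}}{\pi\sqrt{1-2\kappa}}\int_0^\infty\!\frac{q^{1/2}\,dq}{\sqrt{1+q^4}}\nonumber\\
&=&\frac{2^{1/4}\,\Gamma(\frac18)\Gamma(\frac38)}{\pi^{3/2}\sqrt{1-2\kappa}}<\frac{3.82}{\sqrt{1-2\kappa}} .\nonumber
\eeqa
This is the first bound in Eq.~(\ref{III}). The second follows from Eq.~(\ref{second}).

{\it Observability at a detector.}
Place a detector at $X=2T$, and describe the passage of the front by the variables $\xi$ and $\sigma$,
\[
x=X+2\sqrt T\,\xi,\qquad t=T+\sqrt T\,\sigma .
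\]
The front region has width of order $\sqrt T$, so it carries a norm of order $T^{1/4}$. The error in Eq.~(\ref{III}) does not grow with $T$, and this is why a norm bound can resolve the fringes.

We allow an imperfect initial state, $\psi(0)=u_{\rm in}+\phi$, and a finite relative resolution $r$. The signal is
\beq
S(\sigma)=\iint\frac{d\sigma'd\xi}{r^2}\;\eta\!\left(\frac{\sigma'-\sigma}r,\frac\xi r\right)|\psi(\xi,\sigma')|^2 ,
\eeq
where $\eta\ge0$ is a fixed smooth function with compact support and unit integral. Put
\[
\Delta=(5+\|\phi\|)\,(4T)^{-1/4}.
\]

{\bf IV.} {\it Take any sequence of traps and detectors with $T\to\infty$, $2\kappa\sqrt T\to a\ge0$, $r\to0$, and $\Delta/r^3\to0$. Then $S$ and its first two derivatives converge to those of $\rho_a$, uniformly on bounded intervals. Suppose also that $a>0$ differs from all the $b_n$, and fix a bounded interval whose interior contains the extrema of $\rho_a$. On this interval $S$ eventually has exactly $N(a)$ minima and $N(a)+1$ maxima, and their visibilities tend to $V_n(a)$.}

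Indeed, Eq.~(\ref{var}) gives $s=(\sigma-\xi)\sqrt{T/t}$, and $t/T\to1$. So $|M|^2$ tends to $\rho_a(\sigma-\xi)$ with all derivatives on compact sets. The signal $S_M$ computed from $M$ then tends to $\rho_a$ in the same sense. By III and unitarity, $\int|\psi-M|^2d\xi\le\Delta^2$ at every time. Since $M$ is bounded on compact sets, the Cauchy--Schwarz inequality gives
\[
\int_{|\xi|\le1}\big||\psi|^2-|M|^2\big|\,d\xi\le c\,\Delta ,
\]
where $c$ denotes a constant. Differentiating the detector function, we obtain
\[
|\partial_\sigma^j(S-S_M)|\le c\,\Delta\,r^{-1-j}\to0,\qquad j=0,1,2 .
\]
For $a\ne b_n$ all critical points of $\rho_a$ are nondegenerate, by the proof of I. Their number and type are therefore stable under this convergence, and IV follows.

For $a>0$ the norm $\|u_{\rm in}\|$ is of order $T^{1/4}$. A suitable $r$ then exists whenever the relative error $\|\phi\|/\|u_{\rm in}\|$ tends to zero. Restoring units in Eq.~(\ref{X}) gives
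\beq
X=2a^2\,\frac{mv^3\tau^2}{\hbar}.
\eeq
The prefactor $2a^2$ is $1.62$ at the first dark fringe, Eq.~(\ref{dark}), and $6.99$ at the end of DIT, Eq.~(\ref{range}).

In Winter's model \cite{Winter}, $V=U\delta(x)$, the initial state need not even be close to $u_{\rm in}$. The resonances solve $k\cot kL=ik-U$. For large $U$ they are $k_j\simeq j-ij^2/(\pi U^2)$ in our units, and their normalized truncated Gamow states tend to the eigenstates of the box. Take any fixed state of the box with a nonzero ground-state component. After normalizing that component, it equals $u_{\rm in}$ plus $J-1$ higher truncated Gamow states, up to a relative error that is small for large $J$ and $U$.

By III in rescaled units, each higher state emits its own Moshinsky wave, up to a bounded error in norm. The front of that wave is ahead of the detector by a distance of order $T$. By Eqs.~(\ref{refl}) and (\ref{wb}), its amplitude at the detector is $O(T^{-1/2})+O(e^{-c\kappa T})$, which tends to zero when $a>0$. The proof of IV uses only the distance between $\psi$ and $M$ near the detector. If $J\to\infty$ and $r\to0$ slowly enough, its conclusion therefore holds for every such initial state.

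For the point source itself no averaging is needed. In Eq.~(\ref{src}) we have $z_-=z_++e^{i\pi/4}k_0a/\kappa$. On compact sets of $(a,s)$ with $a>0$, the term $w(z_-)$ and its derivatives are thus $O(\kappa)$, and the count in IV applies directly to $|\psi_P(X,t)|^2$. Moreover, the zeros of $G$ are simple, so they persist by the implicit function theorem. For each $n$ and small $\kappa$, the wave $\psi_P$ has an exact space-time node at $x=8a_n^2\tau_0^2+O(\tau_0)$.

Statements I--III involve no limiting procedure. Statement IV is asymptotic and concerns the region of the front. It does not cover trap-dependent forerunners, the late post-exponential tail, or interactions between particles.

The same profile also occurs in another setting. Equation (\ref{ode}) describes a mode with amplitude damping rate $\gamma$ whose detuning is swept through resonance at a constant rate $\nu$, with $a=\gamma\sqrt{2/\nu}$. The error-function solution of that problem and its ringing are well known \cite{JW,glide}. Statement I counts the oscillations of the amplitude, and shows that they occur exactly when $\nu>2\gamma^2/b_1^2=0.572\,\gamma^2$.

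\end{document}
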